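# Superpolynomially many free boundary minimal surfaces with the same topology and symmetry group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlotto, Schulz and Wiygul found, for each large $m$, two non-isometric free boundary minimal surfaces in the unit three-ball with the same topology and with symmetry group the antiprismatic group of order $4m$. We construct $\exp(cm/\log m)$ such surfaces. They have genus zero. For infinitely many $b$, at least $\exp(c\sqrt{b/\log b})$ of them have $b$ boundary components and a common symmetry group.

## 1. Introduction

An *FBMS* is a compact, properly embedded free boundary minimal surface in the unit ball $\mathbb B^3$. Its *symmetry group* is its full stabilizer in $O(3)$. We write $\mathbb A_m$ and $\mathbb P_m$ for the antiprismatic and prismatic groups of order $4m$.

### Previous results

- Carlotto, Schulz and Wiygul [1] proved that for large $m$ there are **two** non-isometric FBMS with the same topology (genus $m-1$, three boundary components) and symmetry group $\mathbb A_m$. In [2] they obtained arbitrarily large finite families with the same topology, without requiring a common symmetry group.
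- Karpukhin, Kusner, McGrath and Stern [9, Theorems 1.2 and 1.3] proved **linear** lower bounds. There are at least $\lfloor\frac{g-2}4\rfloor+1$ FBMS of genus $g$ with $b\ge2$ boundary components, and at least $\lfloor\frac{b-2}4\rfloor+1$ of genus zero, all invariant under $\mathbb Z_2\times\mathbb Z_2$. Their method gives one surface for each admissible topological type of reflection action. In genus zero the number of such types is polynomial in $b$.
- Chen and Osting [3] computed 268 genus zero examples numerically. Platt, Schulz and Wood [11] proved the existence of one with trivial symmetry group.

To our knowledge, no superpolynomial lower bound was known for the number of FBMS of a given topology, even with no condition on their symmetry groups.

### New results

**Theorem 1.** *There is an absolute constant $C_0$ with the following property. Let $k\ge C_0$ and $m\ge C_0k\log k$ be integers, and let $G$ be $\mathbb A_m$ or $\mathbb P_m$. Then there are $2^{k-1}$ pairwise non-isometric FBMS, each of genus zero, with $2km$ boundary components and with symmetry group exactly $G$.*

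Let $\mathcal N(b)$ be the supremum of the sizes of families of pairwise non-isometric genus zero FBMS with $b$ boundary components and a common symmetry group.

**Corollary 2.** *There is $c>0$ such that:*

1. *for every large $m$ there are at least $\exp(cm/\log m)$ pairwise non-isometric FBMS with the same topology and with symmetry group $\mathbb A_m$, and likewise for $\mathbb P_m$;*
2. *$\mathcal N(b)\ge\exp(c\sqrt{b/\log b})$ for infinitely many $b$;*
3. *$\mathcal N(b)\ge b^{c\log b}$ for all even $b$ outside a set of density zero.*

*Proof.* For (1) take $k=\lfloor m/(C_0\log m)\rfloor$. For (2) take $m=\lceil C_0k\log k\rceil$. For (3), the Turán–Kubilius inequality shows that for almost all even $b$, the integer $b/2$ has a prime factor $k\in[(\log b)^2,b^{1/3}]$. ∎

Thus "two" in [1] becomes $\exp(cm/\log m)$, for the same groups. The common topological type differs from that in [1], and we make no claim about surfaces with three boundary components.

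### Method

We cut $2k$ parallel rings of $m$ slits in the sphere. Each of the $k$ northern rings may be rotated by half a period, which gives a binary word. For **every** word we find a *local* maximum of the equivariant first Steklov eigenvalue.

The difficulty is that rings could vanish, close up, or pass through one another. To exclude this we compare the eigenvalue, up to $o(k^{-3})$, with a one-dimensional energy that does not depend on the word. In that energy there is a barrier of height $ck^{-3}$.

The link between eigenvalues and FBMS is due to Fraser and Schoen [4], and its equivariant use to [9]. Perforated spheres with nearly maximal eigenvalue were studied in [5, 10]. Kapouleas and Zou [8] constructed FBMS with many rings of boundary components by gluing. Half-period shifts of rings appear in the doubling constructions of Kapouleas and McGrath [7] and in the experiments of [3].

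### Quoted results

Let $N$ be a compact connected Riemann surface with boundary.

**(Q1)** ([12, Corollary 1.7 and Remark 1.6]; see also [9].) Suppose a finite group acts on $N$ by conformal or anticonformal maps, and no point of $\partial N$ is fixed by the whole group. Then the supremum of $\sigma_1\cdot\operatorname{length}(\partial N)$ over invariant conformal metrics is attained by a smooth metric.

**(Q2)** ([4, Theorem 2.3 and Proposition 8.1].) If $N$ has genus zero, the first Steklov eigenvalue $\sigma_1$ has multiplicity at most $3$. If $N$ also has at least two boundary components, every branched free boundary minimal immersion $N\to\mathbb B^3$ by first eigenfunctions is an embedding.

**(Q3)** (Koebe; see [6, Chapter V].) Let $N$ have genus zero. Its interior is conformal to a domain bounded by round circles, and conformal maps between such domains are Möbius. Given two interior points, there is also a conformal map sending them to $0$ and $\infty$ whose image is the complement of finitely many arcs of circles centred at $0$. This *slit map* is unique up to a constant factor.

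### Conventions

Put
$$\varepsilon=\frac{k\log k}m,\qquad \eta=\frac{\log k}m=\frac\varepsilon k .$$
We always assume that $k$ is large and $\varepsilon$ is small. The letters $c,C$ denote positive absolute constants. The symbol $o(\cdot)$ refers to $k\to\infty$ and $\varepsilon\to0$, uniformly in all other data. In particular $1/m=o(1/k)$.

## 2. Slit surfaces

Write $s=\operatorname{sech}t$ and use the conformal coordinates
$$x(t,\theta)=(s\cos\theta,\ s\sin\theta,\ \tanh t)$$
on $\mathbb S^2$. The area element is $dA=s^2\,dt\,d\theta$. Unless marked otherwise, gradients, integrals and $L^2$ norms refer to the flat metric $dt^2+d\theta^2$. Put $D(f)=\int|\nabla f|^2$.

The group $G$ is generated by $\theta\mapsto-\theta$, by $\theta\mapsto\theta+2\pi/m$, and by a map $\iota$. Here $\iota(t,\theta)=(-t,\theta)$ for $\mathbb P_m$, and $\iota(t,\theta)=(-t,\theta+\pi/m)$ for $\mathbb A_m$.

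For $0<\beta<\pi/2$ define the *ring*
$$R(\tau,\vartheta,\beta)=\{t=\tau,\ \operatorname{dist}(\theta,\vartheta+\tfrac{2\pi}m\mathbb Z)\le\tfrac{2\beta}m\}.$$
It consists of $m$ *slits*, separated by $m$ *gaps*. Fix a word $w\in\{0,1\}^k$ with $w_1=0$, and let
$$p=(t_i,\beta_i)_{i=1}^k\in\mathcal P=\{0<t_1<\dots<t_k\}\times(0,\pi/2)^k .$$

Cut $\mathbb S^2$ open along the rings $R(t_i,w_i\pi/m,\beta_i)$ and their images under $\iota$, using a square root as coordinate at each end of a slit. The result is a compact Riemann surface $N=N(w,p)$ of genus zero with $2km$ boundary circles. The group $G$ acts on it.

For a smooth positive measure $\mu$ on $\partial N$ let
$$\sigma_1(\mu)=\min\Big\{D(f):\int f\,d\mu=0,\ \int f^2d\mu=1\Big\}.$$
Let $S_w(p)$ be the supremum of $\sigma_1(\mu)\mu(\partial N)$ over $G$-invariant $\mu$.

If $u\in H^1(N;\mathbb R^3)$ is $G$-equivariant, then $\int u\,d\mu$ is fixed by $G$ and so vanishes. Testing with the components of $u$ gives
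$$S_w(p)\le D(u)\quad\text{if $u$ is equivariant and $|u|=1$ on $\partial N$.}\tag{1}$$
In particular $S_w\le D(x)=8\pi$.

The function $S_w$ is continuous. Indeed, nearby slit configurations are related by equivariant diffeomorphisms that are $C^1$-close to the identity and are translations near the ends of the slits. These change $D$ by factors close to $1$.

**Proposition 3.** *A local maximum $p$ of $S_w$ on $\mathcal P$ yields an FBMS conformal to $N(w,p)$ whose symmetry group is exactly $G$. Different words yield non-isometric surfaces.*

*Proof.* By (Q1) choose an invariant conformal metric $g$ with $\sigma_1=1$ and boundary length $L=S_w(p)$. Let $h$ be a smooth invariant symmetric tensor vanishing near the poles, and put $g_r=g+rh$.

*Step 1: nearby metrics stay in the family.* Let $\exp(t^r+i\theta^r)$ be the slit map of $(N,g_r)$ sending the poles to $0$ and $\infty$. The function $t^r$ is harmonic away from the poles, and $t^r-t$ is smooth at the poles. On each boundary circle $t^r$ is constant and has zero flux. This linear elliptic problem is uniquely solvable up to a constant. Hence the normalized slit map depends continuously on $r$, up to the boundary.

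Normalize so that $t^r$ is odd under $\iota$ and $\theta^r$ is odd under $\theta\mapsto-\theta$. By uniqueness of the slit map, the rotation generator and $\iota$ each shift $\theta^r$ by a constant. These maps have finite order, so by continuity the constants do not depend on $r$. Thus $G$ acts by the same formulas in the new coordinates.

Each slit is preserved by a reflection, so its centre stays on the same meridian. Therefore $(N,g_r)$ is equivariantly conformal to $N(w,p_r)$ with $p_r\to p$. For small $r$,
$$\sigma_1(g_r)\operatorname{length}(\partial N,g_r)\le S_w(p_r)\le L.$$

*Step 2: the minimal surface.* We follow [4]. Let $V$ be the first eigenspace and $\mathbf e$ the unit tangent of $\partial N$. For $u\in V$ put
$$q_h(u)=-\int_N\big\langle du\otimes du-\tfrac12|du|^2g,\,h\big\rangle-\frac12\int_{\partial N}\Big(u^2-\frac1L\int_{\partial N}u^2\Big)h(\mathbf e,\mathbf e),$$
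with all quantities taken in the metric $g$. The right derivative of the normalized eigenvalue at $r=0$ is $L$ times the minimum of $q_h$ on the $L^2(\partial N)$ unit sphere of $V$. By Step 1, the linear space of forms $q_h$ contains no positive definite form.

By separation there are linearly independent $u_1,\dots,u_d\in V$, with $d\ge1$, such that $\sum_jq_h(u_j)=0$ for all $h$. After averaging and scaling we may assume that $\sum u_j\otimes u_j$ is $G$-invariant and $\sum\int_{\partial N}u_j^2=L$. Then $U=(u_1,\dots,u_d)$ is equivariant for an orthogonal representation $\varrho$ of $G$. So the identity also holds for non-invariant $h$.

Tensors $h$ supported in the interior show that $U$ is weakly conformal. General $h$ then give $|U|=1$ on $\partial N$. Thus $U$ is a branched free boundary minimal immersion, and $d\ge2$.

If $d=2$, then $U$ is a branched cover of the disc of degree at least $2km$. This gives $L\ge4\pi km>8\pi$, which is false. By (Q2), $d=3$ and $\Sigma=U(N)$ is an FBMS.

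*Step 3: rigidity.* By (Q3), the orientation-preserving conformal automorphisms of $N$ form a finite Möbius group. It contains an element of order $m\ge6$, so it is cyclic or dihedral. Its elements of order at least $3$ therefore share their two fixed points, which are the poles.

Consequently any conformal or anticonformal diffeomorphism $N(w,p)\to N(w',p')$ preserves the pair of poles. After composing with an element of $G$, it is holomorphic and fixes each pole. By uniqueness of the slit map it is a translation $(t,\theta)\mapsto(t+t_0,\theta+\theta_0)$.

The heights of the rings are symmetric about $0$, so $t_0=0$. Since $w_1=w_1'=0$, we get $\theta_0\in\frac{2\pi}m\mathbb Z$. Hence $w=w'$ and the map lies in $G$. So different words give non-isometric surfaces. Since $\Sigma$ spans $\mathbb R^3$, its symmetry group is $\varrho(G)$.

*Step 4: identifying $\varrho(G)$.* The representation $\varrho$ is faithful because $U$ is injective. Let $G'<G$ be the subgroup fixing both poles. Then $\varrho(G')$ fixes two distinct points, so it is a nonabelian subgroup of order $2m$ of a copy of $O(2)$. After rotating $\Sigma$ we may assume $\varrho(G')=G'$.

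The map $\varrho(\iota)$ exchanges two points of the vertical axis, so it reverses that axis. The only index two extensions of $G'$ reversing the axis are $\mathbb P_m$ and $\mathbb A_m$. Only the first contains the horizontal reflection.

If $G=\mathbb P_m$, then $\varrho(\iota)$ fixes the embedded image of the equator pointwise, so it is that reflection. If $G=\mathbb A_m$, every element of $G\setminus G'$ has finitely many fixed points in $N$. The horizontal reflection would fix the infinite set $\Sigma\cap\{x_3=0\}$, so it does not lie in $\varrho(G)$. In both cases $\varrho(G)=G$. ∎

It remains to show that every $S_w$ has a local maximum.

## 3. A one-dimensional energy

A *scheme with $n$ rings* consists of positions $0\le t_1\le\dots\le t_n$, masses $a_i\ge0$ with $\sum a_i=1$, and angles $\beta_i\in(0,\pi/2]$. Put $s_i=s(t_i)$ and
$$\ell(\beta)=\log\frac1{\sin\beta},\qquad \ell_i=\ell(\beta_i),\qquad \ell_i^*=\log\frac1{\cos\min(\beta_i,k^{-1/2})}\le\frac1k .$$
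Let $M(t)=\sum_{t_i\le t}a_i$ and $M_i=a_1+\dots+a_i$. The *energy* of the scheme is
$$E=\int_0^\infty(M-\tanh t)^2dt+\sum_ir_i,\qquad r_i=\frac{a_i^2\ell_i+s_i^2\ell_i^*}m .$$

For fixed $k$ and $m$, let $E_n$ be the infimum of $E$ over schemes with $n$ rings. It is nonincreasing in $n$, since we can add a massless ring with a tiny angle. A ring of mass $a$ with the *standard angle* $\arcsin(1/k)$ has
$$r\le\varepsilon(a^2k^{-1}+k^{-3})\le2\varepsilon(a^3+k^{-3}).\tag{2}$$

We use two operations. In both, the new ring gets the standard angle.

*Merging* replaces two consecutive rings by one. The new ring carries their total mass and sits at one of their two positions.

*Insertion* depends on an interval $J\subset(0,1)$ and a position $\tau\ge0$. It lowers each $a_i$ by $|J\cap(M_{i-1},M_i]|$ and creates a ring of mass $|J|$ at $\tau$. The old costs $r_i$ do not increase. Put $q(y)=t_i$ for $y\in(M_{i-1},M_i]$. Insertion lowers the integral in $E$ by at least
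$$2\int_J\int_\tau^{q(y)}(\tanh t-y)\,dt\,dy.\tag{3}$$
To see this, note that $(|A|-z)^2-z^2\le2\int_A(y-z)\,dy$ for $A\subset(0,1)$, with equality for initial intervals. Apply this with $z=\tanh t$ to $A=\{q\le t\}$, before and after setting $q=\tau$ on $J$, and integrate in $t$.

**Lemma 4.** *There is an absolute $c_0>0$ such that*
$$E_k\le Ck^{-2},\qquad E_k\le E_{k-1}-2c_0k^{-3},\qquad E_k\le E_{k+1}+Ck^{-3}.$$

*Proof.* Write $v=1-\tanh t$, so that $v\le s^2\le2v$ and $|dt|\le|dv|/v$.

For the first bound choose $v(t_i)=(1-\frac i{k+1})^2$, standard angles, and $M_i=\tanh t_{i+1}$ for $1\le i\le k$, where $t_{k+1}=\infty$. Then $(M-\tanh t)^2\le Cvk^{-2}$ and $a_i\le C/k$. By (2), $E\le Ck^{-2}$.

For the second, take any scheme with $k-1$ rings. Some open interval of length $1/(2k)$ in $(0,\frac12)$ contains no $\tanh t_i$. Let $J$ be its middle fifth and $\tanh\tau$ its midpoint. Substituting $u=\tanh t$ gives, for $y\in J$,
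$$2\int_\tau^{q(y)}(\tanh t-y)\,dt\ge(\tanh q(y)-y)^2-\tfrac43(\tanh\tau-y)^2\ge3|J|^2.$$
So insertion gains at least $3(10k)^{-3}$, while the new ring costs $O(\varepsilon k^{-3})$.

For the third, take a scheme with $k+1$ rings and $E\le E_{k+1}+k^{-3}\le Ck^{-2}$. If $n$ rings lie in $[0,1]$, then $\int_0^1(M-\tanh t)^2\ge c(n+1)^{-2}$. Hence $n\ge ck$. By Markov's inequality, some consecutive pair satisfies
$$a_i+a_{i+1}\le\frac Ck,\qquad t_{i+1}-t_i\le\frac Ck,\qquad\int_{t_i}^{t_{i+1}}(M-\tanh t)^2\le\frac C{k^3}.$$
Merging this pair costs at most $Ck^{-3}$. ∎

**Lemma 5.** *There is an absolute $\delta>0$ such that every scheme with $k$ rings and $E\le E_k+\delta k^{-3}$ has the following properties, where $t_{k+1}=\infty$.*

1. *$\eta<t_1\le C/k$ and $t_{i+1}-t_i>2\eta$.*
2. *$s_i^2\ge ck^{-3/2}$ and $ck^{-3/2}\le a_i\le C\min(k^{-1},k^{-3/4}s_i)$.*
3. *$\int_{t_i}^{t_{i+1}}(M-\tanh t)_+\,dt\le Ck^{-3/2}$.*
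4. *$r_i\le Ck^{-3}$.*

*Proof.* Let $\delta\le c_0$. The constants below do not depend on $\delta$. By Lemma 4, every merging raises $E$ by at least $c_0k^{-3}$, and every insertion lowers $E$ by at most $Ck^{-3}$.

*Upper bounds.* Fix $t$ and put $d=|M(t)-\tanh t|$. Let $\tanh\tau$ be the midpoint of $M(t)$ and $\tanh t$. Let $J$ be the interval between $\tanh\tau$ and $M(t)$. For $y\in J$ the point $t$ lies between $\tau$ and $q(y)$. Hence (3) is at least $d^3/(16(v+d))$, where $v=v(t)$.

By (2) it follows that $d^3\le Ck^{-3}(v+d)$. With $\tilde v=v+k^{-3/2}$, this gives
$$|M-\tanh t|\le C\tilde v^{1/3}/k,\qquad a_i\le C\tilde v(t_i)^{1/3}/k\le C/k.\tag{4}$$
In particular $t_1,t_2\le C/k$. Replacing $\beta_i$ by the standard angle now proves (4) of the lemma.

On $(t_i,t_{i+1})$, estimate (4) and Young's inequality give $|v-(1-M_i)|\le\tilde v/2+Ck^{-3/2}$. So on this interval $\tilde v$ is comparable to $\Lambda=1-M_i+k^{-3/2}$, and $v$ varies by at most $C\Lambda^{1/3}/k$. With $M_{k+1}=1$ we also have there
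$$(M_{i+1}-\tanh t)_+\le\min(v,\,C\Lambda^{1/3}/k)\le Cv\Lambda^{-2/3}/k.$$
Since $|dt|\le|dv|/v$ and $\Lambda\ge k^{-3/2}$,
$$I_i:=\int_{t_i}^{t_{i+1}}(M_{i+1}-\tanh t)_+\,dt\le C\min\Big(k^{-3/2},\ \frac{t_{i+1}-t_i}k\Big).$$
This proves item 3.

*Lower bounds.* Merging rings $i$ and $i+1$ at $t_i$ raises $E$ by at most $2a_{i+1}I_i+C\varepsilon k^{-3}$. Hence $a_{i+1}\ge ck^{-3/2}$ and $t_{i+1}-t_i\ge c/k>2\eta$. Merging rings $1$ and $2$ at $t_2$ raises $E$ by at most $Ca_1k^{-2}+C\varepsilon k^{-3}$. Hence $a_1\ge c_1/k$ for an absolute $c_1>0$.

Set $\delta=\min(c_0,c_1^3/32)$ and suppose $t_1\le\eta$. Insert with $J=(0,a_1)$ and $\tau=c_1/(4k)$, and delete the old first ring, which is now massless. By (3) the integral drops by at least
$$a_1\int_{t_1}^\tau(a_1-2\tanh t)\,dt\ge\frac{c_1^3}{16k^3}.$$
The new scheme has $k$ rings and energy below $E_k$, a contradiction. This proves item 1.

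Finally define $\tau$ by $v(\tau)=a_k/2$. If $t_k>\tau$, insert at $\tau$ with $J=(1-a_k,1)$. Then (3) is at least $a_k^2(t_k-\tau-1)$. Since $a_k^2\ge ck^{-3}$, we get $t_k\le\tau+C$. Thus $s_k^2\ge ca_k\ge ck^{-3/2}$. Estimate (4) now gives $a_i\le Cs_i^{2/3}/k\le Ck^{-3/4}s_i$, which completes item 2. ∎

For $p\in\{0<t_1<\dots<t_k\}\times(0,\pi/2]^k$, let $e(p)$ be the minimum of $E$ over the masses. This function is continuous. Put
$$K=\{p:\ e(p)\le E_k+\delta k^{-3}\}.$$
By Lemma 5, on $K$ the positions are bounded and separated, and $\ell_i\le mr_i/a_i^2\le Cm$. So $K$ is compact and contains a point $p_*$ with $e(p_*)=E_k$. Moreover,
$$\beta_i\le k^{-1/2}\quad\text{for all $i$ at }p_* .\tag{5}$$
Indeed, a larger angle gives $mr_i\ge s_i^2/(2k)$. By item 2 of Lemma 5, the angle $k^{-2/3}$ gives the smaller value $mr_i\le Cs_i^2k^{-4/3}$.

For $p\in K$ we always use minimizing masses, and we write
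$$e(p)=e_1+e_2,\qquad e_2=\frac1m\sum_{i=1}^ks_i^2\ell_i^*.$$
Both terms are nonnegative and at most $Ck^{-2}$. The ring at height $-t_i$ is given the same data $a_i,\ell_i,\ell_i^*,s_i$ as the ring at $t_i$.

## 4. Potentials

For a ring $R(\tau,\vartheta,\beta)$ define
$$P=\log\big|\zeta+\sqrt{\zeta^2-1}\big|,\qquad \zeta=\frac{\sin\frac m2\big(\theta-\vartheta+i(t-\tau)\big)}{\sin\beta},$$
using the branch with $P\ge0$. This is the Green function of $\mathbb C\setminus[-1,1]$ evaluated at $\zeta$. So $P$ vanishes on the ring and is harmonic elsewhere. It is $2\pi/m$-periodic, and even in $t-\tau$ and in $\theta-\vartheta$.

The function
$$H=P-\tfrac m2|t-\tau|-\ell(\beta)$$
decays as $|t|\to\infty$. It therefore has mean zero on each circle $t=\text{const}$. On $t=\tau$ we have $H\le\log2$, so the mean of $|H|$ there is at most $2\log 2$. The maximum principle and Fourier expansion give, uniformly in $\beta$,
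$$H\le\log2,\qquad |H|\le Ce^{-m|t-\tau|}\quad\text{if }m|t-\tau|\ge1.\tag{6}$$

Let $f$ be a $2\pi/m$-periodic function of mean zero on the circle $t=\tau$. Write $\mathcal E(f)$ for the energy of its decaying harmonic extension to $t>\tau$.

The function $\partial_tP(\tau+,\cdot)$ is supported on the ring and has integral $\pi m$. Hence, if $f$ equals a constant $f_0$ on the ring, its extension satisfies $\int_{t>\tau}\nabla f\cdot\nabla H=-\pi mf_0$. Taking $f=H$, and then using Cauchy–Schwarz, we obtain
$$\mathcal E(H)=\pi m\,\ell(\beta),\qquad \mathcal E(f)\ge\frac{\pi m|f_0|^2}{\ell(\beta)}.\tag{7}$$

All frequencies of $f$ are at least $m$ in absolute value. Fourier expansion on the half-band $\tau<t<\tau+\eta$ therefore gives:

**(F)** Every extension of $f$ to the half-band has energy at least $\tanh(m\eta)\,\mathcal E(f)$. The harmonic extension vanishing on $t=\tau+\eta$ has energy at most $\coth(m\eta)\,\mathcal E(f)$.

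Both factors are $1+O(k^{-2})$, because $m\eta=\log k$. For $p\in K$, the bands $|t\mp t_i|<\eta$ are disjoint.

Let $T$ be the torsion function of $N(w,p)$, defined by $\Delta_{\mathbb S^2}T=-1$ and $T|_{\partial N}=0$. It is smooth on $N$ and $G$-invariant.

**Lemma 6.** *For $p\in K\cap\mathcal P$,*
$$0\le T\le Ck^{-3/2},\qquad D(T)=\int T\,dA=4\pi e_1+o(k^{-3}).$$
*In particular $\|sT\|_2\le Ck^{-7/4}$.*

*Proof.* The masses are positive and minimize $E$. Varying $M_i$ for $1\le i<k$ gives
$$\int_{t_i}^{t_{i+1}}(M-\tanh t)\,dt=\frac{a_{i+1}\ell_{i+1}-a_i\ell_i}m.$$
So there is an even function $\varphi$ with $\varphi'=M-\tanh t$ for $t>0$ and $\varphi(t_i)=a_i\ell_i/m$ for all $i$.

By Lemma 5, $\varphi(t_i)\le r_i/a_i\le Ck^{-3/2}$. Items 1 and 3 of that lemma then give $\varphi\le Ck^{-3/2}$ everywhere. Since $\varphi''=\sum a_i(\delta_{t_i}+\delta_{-t_i})-s^2$,
$$\int_0^\infty\varphi s^2\,dt=\int_0^\infty\varphi'^2\,dt+\sum_{i=1}^ka_i\varphi(t_i)=e_1 .$$

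Put $\Psi=\varphi+\frac1m\sum a_iH_i$, where the sum runs over all $2k$ rings and $H_i$ is the function $H$ of the ring. The atoms of $\varphi''$ cancel across the gaps, so $\Delta_{\mathbb S^2}\Psi=-1$ off the slits. The poles are removable singularities.

On a given ring, that ring's own term cancels $\varphi(t_i)$. By (6) the other terms total $O(k^{-2}/m)$. The maximum principle gives $|T-\Psi|\le Ck^{-2}/m=o(k^{-3})$.

Finally $\int\Psi\,dA=4\pi e_1$. Also (6) and $a_i\le C/k$ give $\Psi\le\varphi+C/(km)$. ∎

## 5. Upper bounds

For a function $\lambda$ on $N$ put
$$n_\lambda=(\cos\lambda\cos\theta,\ \cos\lambda\sin\theta,\ \sin\lambda),\qquad |\nabla n_\lambda|^2=|\nabla\lambda|^2+\cos^2\lambda.$$
This map is equivariant if $\lambda$ is odd under $\iota$ and invariant under the other two generators. The latitude $\lambda_0(t)$ satisfies $\lambda_0'=\cos\lambda_0=s$ and $n_{\lambda_0}=x$.

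**Proposition 7.** *For $p\in K\cap\mathcal P$ we have $S_w(p)\le8\pi-16\pi e(p)+o(k^{-3})$.*

*Proof.* For each of the $2k$ rings $R(\tau,\vartheta,\beta_i)$ consider the complementary ring
$$R^*=R\big(\tau,\ \vartheta+\tfrac\pi m,\ \tfrac\pi2-\min(\beta_i,k^{-1/2})\big).$$
It contains the gaps. Its potential $P^*$ has mean $\ell_i^*$ on the circle $t=\tau$.

On the half-bands $0<\pm(t-\tau)<\eta$, let $\chi$ be harmonic, with boundary values $\pm\frac{2s_i}mP^*$ on $t=\tau$ and $0$ on $|t-\tau|=\eta$. Put $\chi=0$ outside the bands. Then $\chi$ vanishes on the gaps, so $\chi\in H^1(N)$. Its mean jump across $t=\tau$ is $4s_i\ell_i^*/m$.

By (7) and (F), the energy of $\chi$ on one half-band is at most
$$\frac{4\pi s_i^2\ell_i^*}m\Big(\coth(m\eta)+\frac{2\ell_i^*}{m\eta}\Big).$$
The bracket is $1+o(1/k)$. Hence
$$D(\chi)\le16\pi e_2+o(k^{-3}),\qquad\|\chi\|_2\le\eta D(\chi)^{1/2}=o(k^{-2}).$$

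Let $n=n_{\lambda_0+\chi}$. Since $s'=-\sin\lambda_0\cos\lambda_0$, Taylor's formula gives, away from the circles $t=\pm t_i$,
$$|\nabla n|^2=2s^2+\omega,\qquad\omega=2\partial_t(s\chi)+|\nabla\chi|^2+O(\chi^2).$$
Summing the jumps gives $\int2\partial_t(s\chi)=-32\pi e_2$. Therefore $\int\omega\le-16\pi e_2+o(k^{-3})$.

Apply (1) to $u=(1-2T)n$. With $\Theta=4T-4T^2$,
$$D(u)=4D(T)+\int(1-\Theta)(2s^2+\omega)=8\pi-4\int T\,dA+8\|sT\|_2^2+\int\omega-\int\Theta\omega .$$

The function $\Theta$ vanishes on the slits and $\chi$ vanishes on the gaps. So we can integrate $\int\Theta\,\partial_t(s\chi)$ by parts without boundary terms. This gives
$$\Big|\int\Theta\omega\Big|\le C\|\nabla T\|_2\|\chi\|_2+C\|T\|_\infty D(\chi)=o(k^{-3}).$$
Lemma 6 completes the proof. ∎

**Lemma 8.** *Suppose $p^\nu\in K\cap\mathcal P$ converges to a point of $K$ with $\beta_i=\pi/2$ for some $i$. Then $\limsup_\nu S_w(p^\nu)\le8\pi-ck^{-3/2}$.*

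*Proof.* The gaps of ring $i$ shrink to $m$ points. Choose logarithmic cutoff functions $0\le f_\nu\le1$ depending only on the distance to the set of gap centres. We require that $f_\nu$ vanish on the gaps, that $f_\nu=1$ outside discs of radius tending to $0$, and that $D(f_\nu)\to0$.

Put $\lambda=\lambda_0$ for $|t|<t_i^\nu$ and $\lambda=\lambda_0+f_\nu(\frac\pi2-\lambda_0)$ for $t>t_i^\nu$. Extend $\lambda$ to be odd under $\iota$. Then $n_\lambda$ is admissible in (1), and its energy on the two caps tends to zero. Hence
$$\limsup_\nu S_w(p^\nu)\le8\pi\tanh t_i\le8\pi-4\pi s_i^2.$$
Now use item 2 of Lemma 5. ∎

## 6. The lower bound

**Proposition 9.** *For every word $w$ we have $S_w(p_*)\ge8\pi-16\pi E_k-4\pi\delta k^{-3}$.*

*Proof.* We work on $N=N(w,p_*)$, where $e_1+e_2=E_k$.

*Step 1: choice of a density.* Let $\xi_0=\sqrt3\tanh t$ and $\xi_1=\sqrt{3/2}\,s$, and put $X_j=\xi_je^{ij\theta}$ for $j=0,1$. Then $\int|X_j|^2dA=4\pi$ and
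$$|X_0|^2+2|X_1|^2=3,\qquad|\nabla X_0|^2+2|\nabla X_1|^2=6s^2,\qquad\xi_0'^2+2\xi_1'^2=3s^2.$$
Let $Y=3\tanh^2t-1$, which has mean zero on the sphere. Define
$$A_j=\frac{16\pi}m\sum_{i=1}^k\xi_j'(t_i)^2\ell_i^*,\qquad Z_j=A_j+4\int T\big(|\nabla X_j|^2-s^2|X_j|^2\big),\qquad Y_j=\int Y|X_j|^2dA.$$
The numbers $A_j$ and $Z_j$ are $O(k^{-2})$. By Lemma 6,
$$Z_0+2Z_1=48\pi e_2+12\int T\,dA=48\pi E_k+o(k^{-3}).$$
Also $Y_0=-2Y_1=\int Y^2dA>0$. So we can choose $\alpha=O(k^{-2})$ such that
$$Z_0+\alpha Y_0=Z_1+\alpha Y_1=16\pi E_k+o(k^{-3}).\tag{8}$$

Put $\rho=2-4E_k-\delta k^{-3}+\alpha Y$, and solve $\Delta_{\mathbb S^2}W=\rho$ on $N$ with $W|_{\partial N}=1$. By the maximum principle,
$$W=1-2T+O(k^{-2}T),\qquad D(W)=\int\rho(1-W)\,dA\le Ck^{-2}.\tag{9}$$

Let $\mu$ be the outward flux of $\nabla W$ through $\partial N$. It is smooth and invariant, and it is positive by Hopf's lemma. Its total mass is
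$$\int\rho\,dA=8\pi-16\pi E_k-4\pi\delta k^{-3}.$$
It remains to show $\sigma_1(\mu)\ge1$.

For smooth $y$ on $N$, integration by parts gives
$$D(Wy)-\int|Wy|^2d\mu=Q(y):=\int W^2|\nabla y|^2-\int\rho W|y|^2dA .$$
By the min-max principle, it suffices to prove $Q(y)\ge0$ whenever $\int y\,dA=0$.

*Step 2: decomposition.* Allow complex $y$. The eigenspaces of the rotation by $2\pi/m$ are $Q$-orthogonal. So we may assume that all $\theta$-frequencies of $y$ are congruent to one integer $j$ modulo $m$.

If $j\not\equiv0,\pm1$, then $D(y)\ge4\int|y|^2dA$, and so $Q(y)\ge0$. By complex conjugation only $j=0$ and $j=1$ remain. Write
$$y=e^{ij\theta}\big(z\,\xi_j(t)+\psi(t)+F(t,\theta)\big).$$
Here $z\in\mathbb C$, and $F$ is $2\pi/m$-periodic with mean zero on each circle. The function $\psi$ is orthogonal to $\xi_j$ in $L^2(s^2dt)$, and also to $1$ if $j=0$.

Both $\psi$ and $F$ may jump at the $2k$ heights $\tau=\pm t_i$, and derivatives are taken between these heights. Let $[\psi]_\tau$ denote the jumps, and put
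$$\mathcal D=D(F),\qquad\|\psi\|^2=\int\big(|\psi'|^2+j^2|\psi|^2+s^2|\psi|^2\big)dt .$$

By (5), the closed gaps at height $\tau$ form exactly the ring $R^*$. Since $y$ is continuous across the gaps, the part of $F$ that is odd in $t-\tau$ has upper trace $-[\psi]_\tau/2$ on $R^*$. The even and odd parts are orthogonal in energy on the band. So (7) and (F) give
$$\sum_\tau\frac{\pi m}{2\ell_i^*}\big|[\psi]_\tau\big|^2\le\coth(m\eta)\,\mathcal D .$$
By Cauchy–Schwarz and $\ell_i^*\le1/k$,
$$\Big(\sum_\tau|[\psi]_\tau|\Big)^2\le\frac Cm\mathcal D,\qquad 2\pi\Big|\sum_\tau\xi_j'(\tau)[\psi]_\tau\Big|\le\big(A_j\coth(m\eta)\,\mathcal D\big)^{1/2}.\tag{10}$$

*Step 3: the unperturbed form.* Let
$$Q_0(y)=D(y)-2\int|y|^2dA,\qquad \mathfrak q(f)=\int\big(|f'|^2+(j^2-2s^2)|f|^2\big)dt.$$
The nonzero frequencies of $F$ are at least $m$ in absolute value. Orthogonality of Fourier modes therefore gives
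$$Q_0(y)\ge2\pi\,\mathfrak q(z\xi_j+\psi)+(1-C/m)\mathcal D.$$
Since $-\xi_j''+j^2\xi_j=2s^2\xi_j$,
$$\mathfrak q(z\xi_j+\psi)=\mathfrak q(\psi)-2\operatorname{Re}\Big(\bar z\sum_\tau\xi_j'(\tau)[\psi]_\tau\Big).$$

If $\psi$ had no jumps, we would have $\mathfrak q(\psi)\ge\frac47\|\psi\|^2$, because the next eigenvalue of $\mathbb S^2$ is $6$. In general, subtract $\sum_\tau\frac12[\psi]_\tau\operatorname{sgn}(t-\tau)e^{-|t-\tau|}$ from $\psi$ and restore the orthogonality conditions by projection. This changes $\psi$ by a function of norm at most $C\sum|[\psi]_\tau|$. By (10), $\mathfrak q(\psi)\ge\frac14\|\psi\|^2-C\mathcal D/m$. Altogether,
$$Q_0(y)\ge\frac\pi2\|\psi\|^2+\Big(1-\frac Cm\Big)\mathcal D-2|z|\big(A_j\coth(m\eta)\,\mathcal D\big)^{1/2}.\tag{11}$$

*Step 4: the perturbation.* Let $B=Q-Q_0$, so that
$$B(y)=\int(W^2-1)|\nabla y|^2-\int(\rho W-2)|y|^2dA.$$
By (9) and Lemma 6,
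$$W^2-1=-4T+O(k^{-3/2}T),\qquad \rho W-2=\rho-2-4T+O(k^{-2}T).$$
Using (8), we find
$$B(X_j)-A_j=16\pi E_k+4\pi\delta k^{-3}-\alpha Y_j-Z_j+O(k^{-7/2})=4\pi\delta k^{-3}+o(k^{-3}).\tag{12}$$

Since $|\nabla X_j|\le Cs$, Lemma 6 also gives
$$|B(X_j,e^{ij\theta}\psi)|\le Ck^{-7/4}\|\psi\|,\qquad\big|B\big(e^{ij\theta}(\psi+F)\big)\big|\le Ck^{-3/2}\big(\|\psi\|^2+\mathcal D\big).$$

In $B(X_j,e^{ij\theta}F)$ we may subtract from $W^2$ and $\rho W$ their means over circles, because $F$ and $\nabla F$ have mean zero there. By Poincaré's inequality for period $2\pi/m$, what remains has $L^2$ norm at most $CD(W)^{1/2}/m$. Thus
$$|B(X_j,e^{ij\theta}F)|\le\frac C{mk}\mathcal D^{1/2}=o(k^{-2})\,\mathcal D^{1/2}.$$

Adding these estimates to (11) gives
$$\begin{aligned}Q(y)\ge{}&|z|^2B(X_j)+\Big(\|\psi\|^2-Ck^{-7/4}|z|\,\|\psi\|\Big)\\&+\Big((1-o(k^{-1}))\,\mathcal D-2|z|\big(A_j^{1/2}+o(k^{-2})\big)\mathcal D^{1/2}\Big).\end{aligned}$$
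Complete both squares and use $A_j\le Ck^{-2}$. This yields
$$Q(y)\ge|z|^2\big(B(X_j)-A_j-o(k^{-3})\big),$$
which is nonnegative by (12). ∎

## 7. Proof of Theorem 1

Choose $C_0$ so large that all the preceding estimates apply. Fix a word $w$, and take a maximizing sequence for $S_w$ on $K\cap\mathcal P$. Since $K$ is compact, we may assume that it converges to some $p\in K$.

By Proposition 9 and Lemma 4, the supremum is at least $8\pi-Ck^{-2}$. This exceeds the bound $8\pi-ck^{-3/2}$ of Lemma 8, so $p\in\mathcal P$. By continuity, $p$ maximizes $S_w$ on $K\cap\mathcal P$. Propositions 7 and 9 give
$$8\pi-16\pi E_k-4\pi\delta k^{-3}\le S_w(p)\le8\pi-16\pi e(p)+o(k^{-3}).$$
Hence $e(p)\le E_k+\frac12\delta k^{-3}$. Since $e$ is continuous, $p$ is an interior point of $K$. It is therefore a local maximum of $S_w$ on $\mathcal P$.

There are $2^{k-1}$ words with $w_1=0$. By Proposition 3 they give pairwise non-isometric FBMS of genus zero, each with $2km$ boundary components and symmetry group $G$. ∎
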